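\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[british]{babel}
\usepackage{enumerate}
\usepackage{stmaryrd}
\usepackage{booktabs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{question}[thm]{Question}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\gM}{\mathfrak{M}}
\newcommand{\gK}{\mathfrak{K}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\IQC}{\mathrm{IQC}}
\newcommand{\WC}{\mathrm{WC}}
\newcommand{\WCE}{\mathrm{WC}_{\exists}}
\newcommand{\DE}{\mathrm{DE}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\conc}{{}^{\frown}}
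\renewcommand{\phi}{\varphi}

\begin{document}

\title{Axiomatising first-order logic in the Medvedev lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kuyper interpreted first-order logic in intervals of the hyperdoctrine of mass problems, and asked which theories are the theory of a structure in such an interval. We answer this for every countable language which does not contain both equality and function symbols. Without equality, these are exactly the theories containing one schema, a weakening of Casari's. The schema is not intuitionistically provable, so no interval captures intuitionistic logic, even for one unary relation. On the other hand, a single interval captures exactly intuitionistic logic plus this schema, which gives a first-order version of Skvortsova's theorem. For relational languages with equality we obtain a similar characterisation, using an existence predicate.
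\end{abstract}

\maketitle

\section{Introduction}

Medvedev \cite{medvedev} made Kolmogorov's calculus of problems \cite{kolmogorov} precise by taking a problem to be a subset of Baire space. The resulting lattice validates more than intuitionistic propositional logic, but Skvortsova \cite{skvortsova} found a factor of it which validates nothing more. Kuyper \cite{kuyper} added quantifiers to this semantics. His \emph{hyperdoctrine of mass problems} has \emph{intervals}, which take over the role of the factors, and he investigated how close they come to intuitionistic first-order logic $\IQC$.

He obtained results in both directions. In a language of arithmetic with equality and function symbols, no interval has $\IQC$ as its theory \cite[Theorem 6.5]{kuyper}. On the other hand, the theory of a Kripke model \emph{without infinite ascending chains} is the theory of a structure in some interval, if the model is decidable or there are no function symbols \cite[Theorems 7.4 and 7.6]{kuyper}. He left open whether the chain condition is needed, and asked which theories are the theory of a structure in an interval \cite[Question 7.12]{kuyper}. We will call such theories \emph{representable}.

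In this paper we show that the answer is governed by the following schema, in which $\rho$ stands for $\forall x\,\chi$:
\begin{multline}\tag{$\WC$}
\forall x((\chi\to\rho)\to\rho)\;\wedge\;(\rho\to\phi_0\vee\phi_1)\\
\wedge\;\bigl(((\rho\to\phi_0)\vee(\rho\to\phi_1))\to\rho\bigr)\;\to\;\rho.
\end{multline}
Deleting the second and third premise gives the schema of Casari \cite{casari}, which holds in all Kripke models without infinite ascending chains (see also \cite{ejp}). We therefore call $\WC$ the \emph{weak Casari schema}.

Our main result, Theorem \ref{thm-main}, is that \emph{a theory in a countable language without equality is representable if and only if it contains $\WC$}. Function symbols are allowed here, and no effectiveness is assumed. Theorem \ref{thm-eq} characterises the representable theories in relational languages with equality. In both cases the least representable theory is the theory of one interval, in which sentences take their values in a factor of the Medvedev lattice (Corollary \ref{cor-skv}). For languages with both equality and function symbols we extend Kuyper's sufficient condition, but we do not obtain a characterisation.

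After recalling the semantics in section \ref{sec-int}, we prove in section \ref{sec-wc} that $\WC$ holds in every interval, and deduce that the chain condition cannot simply be dropped. In section \ref{sec-cont} we represent the theories of a class of Kripke models which may be uncountable and may have infinite chains. Sections \ref{sec-build} and \ref{sec-noeq} construct enough models of this kind, and section \ref{sec-main} collects the consequences.

The closest earlier work is \cite{kuyper}, and we know of no later progress on its question. Propositional analogues of Skvortsova's theorem were proven for the Muchnik lattice by Sorbi and Terwijn \cite{sorbi-terwijn}, and recently for the Dyment and Dyment--Muchnik lattices by Ganchev, Shafer, Slaman, Sorbi and Soskova \cite{gssss}. That our logic can be axiomatised at all is in contrast with Kleene's number realisability, whose predicate logic is not arithmetical by a theorem of Plisko \cite{plisko}.

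We write $\leq_T$ for Turing reducibility. For mass problems $\X,\Y\subseteq\omega^\omega$ we write $\X\leq\Y$ if some Turing functional maps $\Y$ into $\X$, and $\equiv$ for the induced equivalence. We let $\X\oplus\Y$ and $\bigoplus_n\X_n$ be the sets of joins of solutions, $\X\otimes\Y=0\conc\X\cup1\conc\Y$, and
\[\X\to\Y=\{e\conc g\mid\forall x\in\X\,(\Phi_e(x\oplus g)\in\Y)\}.\]
For $k=e\conc g$ we write $k(x)$ for $\Phi_e(x\oplus g)$, and we use $\lambda$-notation for such codes. Note that a code is a total function even if the operation it codes is partial. All languages are countable, and their constant symbols count as function symbols. A \emph{theory} is a consistent set of sentences closed under deduction in $\IQC$. A schema stands for the universal closures of its instances, and $\DE$ is the sentence $\forall x,y(x=y\vee\neg x=y)$. Kripke frames are preorders, and the theory of a Kripke model consists of the sentences forced at every node. For background we refer to \cite{kechris,odifreddi,tvd}.

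\section{Intervals of the hyperdoctrine of mass problems}\label{sec-int}

We will not need any categorical logic, so we give the semantics of \cite[Definition 5.5 and Theorem 5.6]{kuyper} in explicit form.

An \emph{interval} is given by mass problems $\A$ and $(\B_i)_{i\geq-1}$ such that $\B_{-1}\leq\B_i\leq\A$ uniformly in $i$, and $\A\not\leq\B_i$ for all $i$. It is \emph{constant} if all the $\B_i$ are equal. A \emph{structure} $\gM$ in an interval has a non-empty universe $M$ of the form $\omega^n$ or $\{1,\dots,m\}^n$. For a tuple $\vec a$ from $M$, let $\B_{\vec a}$ be the join of $\B_{-1}$ and the $\B_i$ for the numbers $i$ occurring in $\vec a$. A function symbol is interpreted by a computable function $f$ with $\B_{f(\vec a)}\leq\B_{\vec a}$, and a relation symbol by mass problems with $\B_{\vec a}\leq R_{\vec a}\leq\A$, in both cases uniformly in $\vec a$. Up to equivalences which are uniform in $\vec a$, formulas are interpreted as follows:
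\begin{align*}
\sem{\top}_{\vec a}&=\B_{\vec a},&
\sem{\bot}_{\vec a}&=\A,\\
\sem{R(\vec t\,)}_{\vec a}&=\B_{\vec a}\oplus R_{\vec t(\vec a)},&
\sem{\phi\to\psi}_{\vec a}&=\B_{\vec a}\oplus(\sem{\phi}_{\vec a}\to\sem{\psi}_{\vec a}),\\
\sem{\phi\wedge\psi}_{\vec a}&=\sem{\phi}_{\vec a}\oplus\sem{\psi}_{\vec a},&
\sem{\forall y\,\psi}_{\vec a}&=\B_{\vec a}\oplus\bigoplus_{b\in M}(\B_{\vec ab}\to\sem{\psi}_{\vec ab}),\\
\sem{\phi\vee\psi}_{\vec a}&=\sem{\phi}_{\vec a}\otimes\sem{\psi}_{\vec a},&
\sem{\exists y\,\psi}_{\vec a}&=\bigcup_{b\in M}b\conc\sem{\psi}_{\vec ab}.
\end{align*}
An equation is interpreted as $\B_{\vec a}$ if it is true of $\vec a$, and as $\A$ otherwise. We let $\Th(\gM)$ be the set of sentences $\phi$ with $\sem{\phi}\leq\B_{-1}$. The theory of an interval is the intersection of the $\Th(\gM)$ over all structures $\gM$ in it.

This semantics is sound \cite[Proposition 2.10]{kuyper}. As usual in categorical logic, inhabitedness of the universe is not built in, so the precise statement is that $\Th(\gM)$ is a theory whenever it contains $\exists x\top$. This is automatic if $\B_1\equiv\B_{-1}$, because every universe contains the point $(1,\dots,1)$.

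Let $E$ be a new unary relation symbol. We write $\phi^E$ for the result of relativising all quantifiers in $\phi$ to $E$, and $E\vec x$ for $Ex_1\wedge\dots\wedge Ex_n$.

\begin{lem}\label{lem-rel}
For every structure $\gM$ for $\Sigma$ in an interval there is a structure $\gM'$ for $\Sigma\cup\{E\}$ in a constant interval such that $\Th(\gM)=\{\phi\mid\phi^E\in\Th(\gM')\}$.
\end{lem}
\begin{proof}
Use the constant interval given by $\B_{-1}$ and $\A$. Keep the universe, functions and relations of $\gM$, and let $E_a$ be the problem $\B_a$ of the original interval. Comparing the clauses above, we see by induction on $\phi$ that $\sem{\phi}_{\vec a}\equiv\B_{\vec a}\oplus\sem{\phi^E}'_{\vec a}$ uniformly in $\vec a$, where the prime refers to $\gM'$.
\end{proof}

\section{The weak Casari schema}\label{sec-wc}

Besides $\WC$ we will use its existential version, in which again $\rho=\forall x\,\chi$, and $y$ is not free in $\rho$:
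\begin{equation}\tag{$\WCE$}
\forall x((\chi\to\rho)\to\rho)\wedge(\rho\to\exists y\,\psi)\wedge(\exists y(\rho\to\psi)\to\rho)\;\to\;\rho.
\end{equation}
The next proof is a bar recursion, in the style used by Berardi, Bezem and Coquand \cite{bbc} and by Berger and Oliva \cite{berger-oliva} to realise double negation shift. The second premise provides the stopping condition.

\begin{thm}\label{thm-sound}
The schema $\WC$ holds in every structure in every interval. The schema $\WCE$ holds in every structure in every constant interval.
\end{thm}
\begin{proof}
Suppose we are given values $\vec a$ for the free variables and solutions of the three premises. All computations below are relative to these data and uniform in them. In particular a solution of $\B_{\vec a}$ is available.

Identify $M$ computably with an initial segment of $\omega$. Let $\C_n=\B_{\vec an}\to\sem{\chi}_{\vec an}$ for $n\in M$, and $\C_n=\omega^\omega$ otherwise. We have to compute an element of $\R=\bigoplus_n\C_n$, which we may identify with $\sem{\rho}_{\vec a}$.

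First we obtain functionals $H_n$ mapping $\C_n\to\R$ into $\R$, uniformly in $n$. For $n\notin M$ this is trivial. Let $n\in M$ and $k\in\C_n\to\R$. Given $b\in\B_{\vec an}$, we can apply the $n$th instance of the first premise to
\[\lambda x.k(\lambda b'.x)\in\sem{\chi}_{\vec an}\to\R,\]
and get some $r_b\in\R$. Applying the $n$th column of $r_b$ to $b$ gives an element of $\sem{\chi}_{\vec an}$. So $c=\lambda b.r_b^{[n]}(b)$ is in $\C_n$, and we let $H_n(k)=k(c)$.

For $\WC$ let $I=\{0,1\}$ and $\X_i=\sem{\phi_i}_{\vec a}$. For $\WCE$ let $I=M$ and $\X_i=\sem{\psi}_{\vec ai}$. The second premise gives a functional $F$ from $\R$ to $\bigcup_{i\in I}i\conc\X_i$. The third gives a functional $G$ with $G(i,k)\in\R$ whenever $i\in I$ and $k\in\R\to\X_i$. In the case of $\WCE$ this last step needs a solution of $\B_{\vec ai}$, which we have because the interval is constant.

Using the recursion theorem, define $\Psi(c_0,\dots,c_{n-1})$ as follows. Run the computation of $F(\cdot)(0)$ for $n$ steps on an oracle whose first columns are $c_0,\dots,c_{n-1}$, and abandon it if it queries any other column.
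\begin{enumerate}[\rm (i)]
\item If it halts with a value $i\in I$, output $G(i,k)$. Here $k$ codes the operation which, given $r$, replaces the first $n$ columns of $r$ by $c_0,\dots,c_{n-1}$, applies $F$, and deletes the first value of the result.
\item Otherwise, output $H_n(\lambda c.\Psi(c_0,\dots,c_{n-1},c))$.
\end{enumerate}

Call $(c_0,\dots,c_{n-1})\in\C_0\times\dots\times\C_{n-1}$ \emph{bad} if $\Psi(c_0,\dots,c_{n-1})$ is not a total function in $\R$. A bad sequence cannot fall under (i), since there $k\in\R\to\X_i$. So it falls under (ii), and by the property of $H_n$ it has a bad extension of length $n+1$. If the empty sequence were bad, we would thus get some $\bigoplus_nc_n\in\R$ all of whose initial sequences fall under (ii). But $F(\bigoplus_nc_n)(0)$ converges to an element of $I$, so (i) applies for large $n$. Hence $\Psi$ maps the empty sequence into $\R$.
\end{proof}

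\begin{prop}\label{prop-counter}
There is a decidable Kripke model for the language with one unary relation $R$ which refutes an instance of $\WC$. Hence its theory is not representable, and no interval has $\IQC$ or $\IQC+\DE$ as its theory in a language containing $R$.
\end{prop}
\begin{proof}
The frame is the chain $0<1<2<\cdots$ with two incomparable nodes $u,v$ on top. The domain is $\omega\cup\{*\}$ at $v$ and $\omega$ elsewhere. For $k\in\omega$ let $R(k)$ hold at $u$, at $v$ and at all $n>k$, and let $R(*)$ be false. This model can be interpreted in $(\omega,<)$, so its forcing relation is decidable. If equality is interpreted as identity, it satisfies $\DE$.

Take $\chi=R(x)\vee\neg R(x)$, $\phi_0=\forall xR(x)$ and $\phi_1=\neg\phi_0$. Then $\rho$ holds exactly at $u$ and $v$, while $\phi_0$ holds only at $u$ and $\phi_1$ only at $v$. No node $n\in\omega$ forces any of $\chi(k)\to\rho$, $\rho\to\phi_0$ and $\rho\to\phi_1$. So $0$ forces the three premises, but not $\rho$.
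\end{proof}

\section{Continuous Kripke models}\label{sec-cont}

In the model just given, all upper bounds of the chain force $\phi_0\vee\phi_1$, but no member of the chain tells us which disjunct to choose. We now show that, in a suitable topological setting, this is the only obstacle.

Given a Kripke model with frame $(W,\preceq)$ and domains $D_s$, let $[\phi(\vec a)]$ be the set of nodes $s$ with $\vec a\subseteq D_s$ and $s\Vdash\phi(\vec a)$. The \emph{options} of $(\phi_0\vee\phi_1)(\vec a)$ are the sets $U_i=[\phi_i(\vec a)]$ for $i<2$. The options of $\exists y\,\psi(\vec a,y)$ are the sets $U_b=[\psi(\vec a,b)]$ for $b\in\bigcup_sD_s$.

\begin{defi}\label{def-cont}
A Kripke model is \emph{continuous} if it satisfies the following.
\begin{enumerate}
\item[(C1)] $W$ is a non-empty analytic subset of a Polish space, and $\preceq$ is closed in $W\times W$.
\item[(C2)] The set $M=\bigcup_sD_s$ is $\omega$ or some $\{1,\dots,m\}$. Each function symbol is interpreted by the restrictions of one computable function on $M$, and equality, if present, is identity.
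\item[(C3)] There are sets $N_s$ with $D_s\subseteq N_s\subseteq M$, increasing in $s$ and closed under the functions, with the following property. For every disjunction or existential formula $\eta(\vec a)$ with options $(U_i)$ there are open sets $O_i\subseteq W$ such that:
\begin{enumerate}[\rm (a)]
\item if $s\in O_i$ and $s\preceq t\in[\eta(\vec a)]$ then $t\in U_i$; moreover, in the existential case $b\in N_s$ for all $s\in O_b$;
\item if $Z$ is a non-empty countable chain with $\vec a\subseteq\bigcup_{s\in Z}N_s$, and all upper bounds of $Z$ lie in $[\eta(\vec a)]$, then $Z$ meets some $O_i$.
\end{enumerate}
\end{enumerate}
\end{defi}

\begin{ex}\label{ex-noeth}
A model satisfying (C2) on a countable frame without infinite ascending chains is continuous, whether or not it is decidable. Indeed, every non-empty chain has a greatest element, so we can take the discrete topology, $N_s=D_s$ and $O_i=U_i$.
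\end{ex}

\begin{thm}\label{thm-rep}
The theory of a continuous Kripke model $\gK$ is representable, by a structure with universe $M$. If $1$ lies in every domain, we can moreover have $\B_1=\B_{-1}$.
\end{thm}

The proof takes up the rest of this section. We borrow two ideas from the proof of \cite[Theorem 7.4]{kuyper}: each member of an antichain of Turing degrees is denied access to one node, and incomparable nodes count as a contradiction. The differences are that a solution will list infinitely many nodes, and that we will analyse a solution of an implication by running it on a dense set of inputs.

There is a continuous surjection from $\omega^\omega$ onto $W$. Pulling $\gK$ back along it preserves forcing and (C1)--(C3), so we assume that $W=\omega^\omega$. Fix a numbering of the formulas, and an oracle $h$ which uniformly provides the following countably many objects:
\begin{itemize}
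\item enumerations, by basic open sets, of the set of incomparable pairs of nodes and of all the sets $O_i$ from (C3);
\item for each set $[\phi(\vec a)]$, the information whether it is empty, and a dense sequence in it if it is not;
\item for each sentence outside the theory of $\gK$, a node which does not force it.
\end{itemize}
By the relativised Kleene--Post theorem there are pairwise Turing incomparable functions $f_0,f_1,\dots$ of the form $f_i=h\oplus g_i$.

We view each element of $\omega^\omega$ as a \emph{triple} $\langle f,Z,c\rangle$, where $f,c\in\omega^\omega$ and $Z$ is an infinite sequence of nodes. We write $\bar s$ for the constant sequence with value $s$. Let $(\Psi_i,s_i)_{i\in\omega}$ list all pairs of a Turing functional and an $h$-computable node, and let $x_i=\langle f_i,\bar s_i,0^\omega\rangle$. If $\Psi_i(0\conc x_i)$ is total, say equal to $j\conc\langle f,Z,c\rangle$, and $Z$ has an entry different from $s_i$, let $q_i$ be such an entry. Otherwise let $q_i$ be any node different from $s_i$.

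A triple $x$ is \emph{certified} if, for some $i$, it has the form $\langle f_i,Z,c\rangle$ and either $x\not\leq_Tf_i$ or $q_i$ is not an entry of $Z$. Because the $f_i$ are incomparable, we have for every $i$:
\begin{equation}\label{eq-cert}
\text{no certified triple computable from $f_i$ has $q_i$ as an entry.}
\end{equation}

Let $Z^\uparrow$ be the set of upper bounds of $Z$ if the entries of $Z$ form a chain, and let $Z^\uparrow=\emptyset$ otherwise. Say that $Z$ \emph{mentions} $a\in M$ if $Z$ is not a chain or $a\in N_s$ for some entry $s$. Adding entries can only shrink $Z^\uparrow$ and enlarge the set of mentioned elements, and the latter set is closed under the functions. For upwards closed $U\subseteq W$ define
\begin{align*}
\A&=\{\langle f,Z,c\rangle\text{ certified}\mid Z^\uparrow=\emptyset\},\\
\alpha(\vec a,U)&=\{\langle f,Z,c\rangle\text{ certified}\mid Z\text{ mentions all of }\vec a\text{ and }Z^\uparrow\subseteq U\}\otimes\A.
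\end{align*}
Note that $\alpha(\vec a,\emptyset)\equiv\A$, and that the sequence $Z$ in any element of $\alpha(\vec a,U)$ satisfies $Z^\uparrow\subseteq U$.

\begin{lem}\label{lem-faithful}
Let $s$ be an $h$-computable node with $\vec a\subseteq D_s$. If $\alpha(\emptyset,U)\leq\alpha(\vec a,[\top(\vec a)])$, then $s\in U$.
\end{lem}
\begin{proof}
Choose $i$ such that $\Psi_i$ is the reduction and $s_i=s$. Since $q_i\neq s$, the triple $x_i$ is certified, and $0\conc x_i\in\alpha(\vec a,[\top(\vec a)])$. So the triple $\langle f,Z,c\rangle$ in $\Psi_i(0\conc x_i)$ is certified, and it is computable from $f_i$. By \eqref{eq-cert} and the choice of $q_i$ we get $Z=\bar s$. Thus $s\in Z^\uparrow\subseteq U$.
\end{proof}

\begin{lem}\label{lem-merge}
We have $\alpha(\vec a,U)\oplus\alpha(\vec b,V)\equiv\alpha(\vec a\vec b,U\cap V)$, by fixed reductions.
\end{lem}
\begin{proof}
The right-hand side is a subset of both $\alpha(\vec a,U)$ and $\alpha(\vec b,V)$. Conversely, suppose we are given an element of each. If one of them starts with $1$, output it. Otherwise they are $0\conc x$ and $0\conc y$ with $x=\langle f_i,Z,c\rangle$ and $y=\langle f_j,Y,d\rangle$. Output $0\conc\langle f_i,Z',x\oplus y\rangle$, where $Z'$ interleaves $Z$ and $Y$. This triple is certified by \eqref{eq-cert}.
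\end{proof}

Write $U\Rightarrow V$ for the set of $s$ such that every $t\succeq s$ in $U$ is in $V$. The next lemma will take care of both implication and the universal quantifier.

\begin{lem}\label{lem-probe}
Let $U_n=[\phi_n(\vec b_n)]$, for a finite or infinite computable sequence of formulas and tuples, and let $U$ and $V_n$ be upwards closed. Then
\[\alpha\Bigl(\vec a,U\cap\bigcap_n(U_n\Rightarrow V_n)\Bigr)\leq\alpha(\vec a,U)\oplus\bigoplus_n\bigl(\alpha(\vec b_n,U_n)\to\alpha(\vec b_n,V_n)\bigr),\]
by a reduction which can be computed from an index for the sequence.
\end{lem}
\begin{proof}
Let $w$ be an element of the right-hand side. If its first component starts with $1$, output that component. So assume that $w$ consists of $0\conc\langle f_i,Z,d\rangle$ and codes $k_n$. In particular $w$ uniformly computes $h$.

For $s\in U_n$ and $c\in\omega^\omega$ let $p(s,c)=0\conc\langle f_i,\bar s,c\rangle$. Then
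\begin{equation}\label{eq-valid}
p(s,c)\in\alpha(\vec b_n,U_n)\quad\text{if $s\neq q_i$ or $c\not\leq_Tf_i$.}
\end{equation}
Whenever $k_n(p(s,c))$ is total, let $Y_n(s,c)$ be the sequence of nodes in it. The map $Y_n$ is continuous on its domain. By \eqref{eq-valid}, for each $s\in U_n$ the function $k_n(p(s,c))$ is total for a dense set of $c$. Given $s\in U_n$ and a string $\sigma$, we can therefore compute some $c\supset\sigma$ for which it is total: for $m=0,1,\dots$ in turn, search for a proper extension of the current string which makes the $m$th value converge. Do this for all $n$, all $\sigma$ and all $s$ in the dense sequence for $U_n$, and call the resulting pairs $(s,c)$ the \emph{$n$-probes}. They are uniformly computable from $w$ and dense in $U_n\times\omega^\omega$.

Let $Z'$ list the entries of $Z$ together with, for every $n$ and every $n$-probe $(s,c)$, those entries of $Y_n(s,c)$ \emph{which differ from $s$}. Inequality of nodes is semi-decidable, so we can compute such a list from $w$. We output $0\conc\langle f_i,Z',w\rangle$.

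To see that this triple is certified, suppose that $w\leq_Tf_i$. Then $q_i$ is not an entry of $Z$. Consider an $n$-probe $(s,c)$. If $s=q_i$, it does not contribute $q_i$, by the definition of $Z'$. If $s\neq q_i$, then by \eqref{eq-valid} the triple in $k_n(p(s,c))$ is certified. It is also computable from $f_i$, so by \eqref{eq-cert} it does not contribute $q_i$ either.

Clearly $Z'$ mentions $\vec a$ and $(Z')^\uparrow\subseteq U$. As $(Z')^\uparrow$ is upwards closed, it remains to show that every $t\in(Z')^\uparrow\cap U_n$ is in $V_n$. Fix $c\not\leq_Tf_i$ and let $Y=Y_n(t,c)$, so that $Y^\uparrow\subseteq V_n$ by \eqref{eq-valid}. Take $n$-probes $(s_l',c_l')$ converging to $(t,c)$. If the $m$th entry of $Y$ differs from $t$, then for large $l$ the $m$th entry of $Y_n(s_l',c_l')$ differs from $s_l'$, and so occurs in $Z'$. Thus every entry of $Y$ equals $t$ or lies in the closure of the set of entries of $Z'$. Now $Z'$ is a chain bounded by $t$, and because $\preceq$ is closed the same holds for this closure. Therefore $t\in Y^\uparrow\subseteq V_n$.
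\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-rep}]
Let $\B_{-1}=\alpha(\emptyset,W)$, let $\B_a=\alpha(a,[\top(a)])$ for $a\in M$, and let $\B_i=\B_{-1}$ for $i\notin M$. Then $\B_{-1}\leq\B_i\leq\A$ uniformly. Each $[\top(a)]$ contains an $h$-computable node, so $\A\not\leq\B_i$ by Lemma \ref{lem-faithful}. Hence we have an interval. If $1$ lies in every domain then $\B_1=\B_{-1}$.

By Lemma \ref{lem-merge} we have $\B_{\vec a}\equiv\alpha(\vec a,[\top(\vec a)])$, and the latter is a subset of $\B_{f(\vec a)}$ for every function $f$ of $\gK$. So we get a structure $\gM$ by taking the functions of $\gK$ and putting $R_{\vec a}=\alpha(\vec a,[R(\vec a)])$. We claim that for every formula $\phi$,
\[\sem{\phi}_{\vec a}\equiv\alpha(\vec a,[\phi(\vec a)])\quad\text{uniformly in }\vec a.\]

For $\top$, $\bot$ and equations this is clear. For the other atomic formulas and for conjunctions it follows from Lemma \ref{lem-merge}. For implications and universal formulas, note that
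\begin{align*}
[(\phi\to\psi)(\vec a)]&=[\top(\vec a)]\cap([\phi(\vec a)]\Rightarrow[\psi(\vec a)]),\\
[\forall y\,\psi(\vec a,y)]&=[\top(\vec a)]\cap\bigcap_{b\in M}([\top(\vec a,b)]\Rightarrow[\psi(\vec a,b)]).
\end{align*}
So the induction hypothesis and Lemma \ref{lem-probe} give $\geq$ in the claim. For $\leq$, send $x$ to the operation which combines its argument with $x$ by Lemma \ref{lem-merge}.

Finally, let $\eta(\vec a)$ be a disjunction or an existential formula. The mass problem $\alpha(\vec a,U_i)$, respectively $\alpha(\vec ab,U_b)$, of each option is a subset of $\alpha(\vec a,[\eta(\vec a)])$, which gives $\geq$. Conversely, given an element of $\alpha(\vec a,[\eta(\vec a)])$ we have to choose an option and solve its mass problem. An element $1\conc x$ solves all of them. Given $0\conc x$ with sequence $Z$, use $h$ to search for two incomparable entries of $Z$ or for an entry in some $O_i$. The search ends by (C3)(b). In the first case $x\in\A$ and we are done. In the second case $0\conc x$ solves the mass problem of option $i$, by (C3)(a). This proves the claim.

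By the claim, every sentence in the theory of $\gK$ is in $\Th(\gM)$. Any other sentence fails at an $h$-computable node, so by the claim and Lemma \ref{lem-faithful} it is not in $\Th(\gM)$.
\end{proof}

\section{From theories to continuous Kripke models}\label{sec-build}

Let $A$ be a non-empty set of new constants. A set $\Gamma$ of sentences over $A$ is \emph{$A$-saturated} if it is consistent and deductively closed, contains a disjunct of each of its disjunctions, and contains a closed instance of each of its existential sentences. It is \emph{$\theta$-maximal} if moreover $\theta\notin\Gamma$, and for each sentence $\delta$ over $A$ either $\delta\in\Gamma$ or $\delta\to\theta\in\Gamma$.

We will use the usual saturation lemma (cf.\ \cite[Chapter 2]{tvd}) in the following form. Let $\Gamma$ and $\Xi$ be sets of sentences over $A$ such that $\Gamma$ proves no finite disjunction of members of $\Xi$, and let $A'\supseteq A$ be countable with $A'\setminus A$ infinite. Then $\Gamma$ has an $A'$-saturated extension disjoint from $\Xi$, which can be taken $\theta$-maximal if $\Xi=\{\theta\}$. One goes through all sentences over $A'$ and adds each one which keeps the hypothesis true, together with a fresh witness if it is existential.

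\begin{lem}\label{lem-max}
Let $\Gamma$ be $\rho$-maximal. If $\Gamma$ contains a closed instance of $\WC$ with conclusion $\rho$, and its first two premises, then $\rho\to\phi_i\in\Gamma$ for some $i$. Likewise, for $\WCE$ we get $\rho\to\psi(b)\in\Gamma$ for some closed term $b$.
\end{lem}
\begin{proof}
The third premise has the form $\delta\to\rho$ and is not in $\Gamma$. So $\delta\in\Gamma$, and $\Gamma$ is saturated.
\end{proof}

\begin{defi}\label{def-cover}
Let $T$ be a theory in $\Sigma$. A \emph{cover} of $T$ is a theory $S$ in $\Sigma\cup\{E\}$ such that:
\begin{enumerate}[\rm (i)]
\item $T=\{\phi\mid\phi^E\in S\}$;
\item $S$ contains $\exists xEx$, the sentence $\forall\vec x(E\vec x\to Ef(\vec x))$ for each function symbol $f$, and $\DE$ if $\Sigma$ has equality;
\item for every $\Sigma$-formula $\chi_0(x,\vec u)$ and every instance $J$ of $\WC$ or $\WCE$ in $\Sigma\cup\{E\}$ with $\chi=(Ex\to\chi_0^E)$, the universal closure of $E\vec u\to J$ is in $S$.
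\end{enumerate}
\end{defi}

In a Henkin construction with countably many constants, the union of a chain may use up all the constants, and so leave no room for a counterexample to a universal sentence. We will ration the constants so that this can only happen where Lemma \ref{lem-max} applies.

\begin{prop}\label{prop-build}
Suppose that $\Sigma$ has no equality or no function symbols, and that $T$ has a cover $S$. Then $T$ is the theory of a continuous Kripke model in which $1$ lies in every domain.
\end{prop}
\begin{proof}
Build a countable set $C$ of constants in $\omega$ stages. Start with one constant $c_0$. At each stage add a new infinite \emph{pool} $C(\theta,\delta)$ of constants for every pair $\theta,\delta$ of $\Sigma\cup\{E\}$-sentences over the earlier constants which does not have a pool yet.

A \emph{state} is a pair $s=(\Gamma_s,N_s)$ such that, for some set $C_s\subseteq C$ containing $c_0$ (which is determined by $\Gamma_s$):
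\begin{enumerate}[\rm (1)]
\item $\Gamma_s$ is $C_s$-saturated and includes $S\cup\{Ec_0\}$;
\item if $C_s$ meets $C(\theta,\delta)$ then $\delta\vee(\delta\to\theta)\in\Gamma_s$, so in particular $\theta$ and $\delta$ are over $C_s$;
\item if $\Sigma$ has no equality, $N_s$ is the set of closed terms over $C_s$; otherwise $N_s\subseteq C_s$ contains $c_0$ and has exactly one member in each class of the equivalence relation $(c=d)\in\Gamma_s$.
\end{enumerate}
Order the states by inclusion in both components. The union of a non-empty chain of states is a state. Let $D_s=\{a\in N_s\mid Ea\in\Gamma_s\}$.

A sentence $\theta$ over $C_s$ is \emph{exhausted} at $s$ if $C_s$ meets $C(\theta,\delta)$ for every $\delta$ over $C_s$. If also $\theta\notin\Gamma_s$, then $\Gamma_s$ is $\theta$-maximal by (2). A \emph{defect} of $s$ is an exhausted sentence
\[\rho=\forall x(Ex\to\chi_0^E(x,\vec a)),\qquad\chi_0\text{ a $\Sigma$-formula},\quad\vec a\subseteq D_s,\]
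which is not in $\Gamma_s$, although all its closed instances over $C_s$ are. The \emph{nodes} of our model are the states without defects. The domain at $s$ is $D_s$, function symbols act formally on terms, and an atomic sentence holds at $s$ if it is in $\Gamma_s$. Note that a state which meets only finitely many pools is a node, since nothing is exhausted at it.

\medskip\noindent\emph{Claim.} Let $s$ be a state, and let $\theta\notin\Gamma_s$ be a sentence over $C_s$ which is not exhausted. Then there is a node $t\succeq s$ with $\theta\notin\Gamma_t$. If $\theta=\phi\to\psi$ we can have $\phi\in\Gamma_t$ and $\psi\notin\Gamma_t$. If $\theta$ is universal we can have an instance of $\theta$ over $C_t$ outside $\Gamma_t$.

\medskip
Choose $\delta$ over $C_s$ such that $C(\theta,\delta)$ is disjoint from $C_s$, and fix $d\in C(\theta,\delta)$. Since $((\delta\vee(\delta\to\theta))\to\theta)\to\theta$ is provable, $\Gamma_s\cup\{\delta\vee(\delta\to\theta)\}$ does not prove $\theta$. Saturate this set over $C_t=C_s\cup C(\theta,\delta)$ while omitting $\theta$. In the two special cases, add $\phi$ and omit $\psi$, or omit the instance at $d$. If there is equality, then distinct members of $N_s$ are provably distinct in $\Gamma_s$ by $\DE$, so we can extend $N_s$ to a set $N_t$ as in (3). This gives a state $t\succeq s$. As $d\notin C_s$, no pool $C(\theta',Ed)$ meets $C_s$ or equals $C(\theta,\delta)$. So nothing is exhausted at $t$, and $t$ is a node. This proves the claim.

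\medskip
It follows that, for every node $s$ and every implication $\theta=\phi\to\psi$ over $C_s$ outside $\Gamma_s$, some node above $s$ contains $\phi$ but not $\psi$. Indeed, if $\theta$ is exhausted then $s$ itself will do, because $\phi\notin\Gamma_s$ would give $\phi\to\theta\in\Gamma_s$ and hence $\theta\in\Gamma_s$. We can now show by induction that for all nodes $s$, all $\Sigma$-formulas $\phi$ and all $\vec a\subseteq D_s$,
\begin{equation}\label{eq-truth}
s\Vdash\phi(\vec a)\quad\text{if and only if}\quad\phi^E(\vec a)\in\Gamma_s.
\end{equation}
The only step which still needs comment is that of a sentence $\forall x(Ex\to\chi_0^E)\notin\Gamma_s$. Some node $t\succeq s$ omits an instance $Eb\to\chi_0^E(b)$ with $b\in N_t$: this follows from the claim if the sentence is not exhausted, and from the absence of defects at $s$ if it is. Now apply the remark on implications to this instance.

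If $\phi\notin T$ then $S\cup\{Ec_0\}$ does not prove $\phi^E$, and saturating over $\{c_0\}\cup C(\bot,\top)$ gives a node omitting $\phi^E$. So by \eqref{eq-truth} the theory of the model is $T$. It remains to verify continuity.

\medskip\noindent(C1). States are points of a product of two Cantor spaces, in which inclusion is closed. The definition of a node only quantifies over countable sets of syntactic objects, so the set of nodes is Borel.

\medskip\noindent(C2). If $\Sigma$ has equality, there are no function symbols, and we just number $M=\bigcup_sD_s$ so that $c_0$ becomes $1$. Equality is identity by (3).

If $\Sigma$ has no equality, we first show that $M$ consists of all closed terms over $C$. Let $A\subseteq C$ be finite with $c_0\in A$. By the construction of $C$ in stages, we can enlarge $A$ to a finite set such that $\theta,\delta$ are over $A$ whenever $A$ meets $C(\theta,\delta)$. The set $S\cup\{Ec\mid c\in A\}$ is consistent, and it stays consistent if we add $\delta\vee\neg\delta$ for these finitely many $\delta$. Saturating over $A\cup C(\bot,\top)$ gives a node whose domain contains all closed terms over $A$.

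Now choose, for each function symbol of positive arity $n$, a computable injection $\omega^n\to\omega$ whose values exceed its arguments. Do this so that the ranges are pairwise disjoint and together omit an infinite set containing $1$. The resulting algebra on $\omega$ is freely generated by the omitted numbers. So it is isomorphic to $M$, with $c_0$ corresponding to $1$.

\medskip\noindent(C3). We use the sets $N_s\cap M$. Given $\eta(\vec a)$, let $\theta=E\vec a\wedge\eta^E(\vec a)$. If $\eta=\phi_0\vee\phi_1$, let $\theta_i=E\vec a\wedge\phi_i^E(\vec a)$. If $\eta=\exists y\,\psi$, let $\theta_y=E\vec a\wedge Ey\wedge\psi^E(\vec a,y)$, and let $i$ range over the closed terms. Thus $\theta$ is equivalent to $\theta_0\vee\theta_1$ or to $\exists y\,\theta_y$. Let $O_i$ be the set of nodes $s$ with $\vec a\subseteq N_s$ and $\theta\to\theta_i\in\Gamma_s$, and with $i\in N_s$ in the existential case. These sets are open, and they satisfy (a) by \eqref{eq-truth}. If $b\notin M$, then no node above a member of $O_b$ contains $\theta$, so we may add such sets $O_b$ to $O_{c_0}$ without violating (a).

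Let $Z$ be as in (b), and let the state $u$ be its union. Then $\vec a\subseteq N_u$, and every node above $u$ contains $\theta$. It is enough to find $i$ with $\theta\to\theta_i\in\Gamma_u$. Indeed, in the existential case we may then take $i\in N_u$, and any sufficiently large member of $Z$ is in $O_i$.

If $\theta\in\Gamma_u$, such an $i$ exists by saturation. So suppose that $\theta\notin\Gamma_u$. By the claim, $\theta$ is exhausted at $u$. Also $u$ is not a node, so it has a defect $\rho=\forall x\,\chi$. Then $\Gamma_u$ is both $\theta$-maximal and $\rho$-maximal, and therefore contains $\rho\leftrightarrow\theta$. Since $\Gamma_u$ contains all instances of $\rho$ but not $\rho$, it does not contain $\exists x(\chi\to\rho)$. So it contains $\exists x(\chi\to\rho)\to\rho$, which is equivalent to $\forall x((\chi\to\rho)\to\rho)$. Definition \ref{def-cover}(iii) and Lemma \ref{lem-max} now give $\rho\to\theta_i\in\Gamma_u$ for some $i$, and hence $\theta\to\theta_i\in\Gamma_u$.
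\end{proof}

\section{Languages without equality}\label{sec-noeq}

A cover has to satisfy instances of $\WCE$. Without equality these come for free: a witness which will only exist once $\rho$ holds can be named in advance.

\begin{prop}\label{prop-cover}
If $\Sigma$ has no equality, then every theory $T$ in $\Sigma$ containing $\WC$ has a cover.
\end{prop}
\begin{proof}
We build a Kripke model for $\Sigma\cup\{E\}$ and let $S$ be its theory. Fix an uncountable stock of constants. A node is a triple $s=(A,\Gamma,K)$, where $A$ is a countable non-empty set of constants, $\Gamma\supseteq T$ is an $A$-saturated set of $\Sigma$-sentences, and $K$ is a finite set of \emph{promises}. A promise is a triple $(\tau,P,\Delta)$ such that:
\begin{itemize}
\item $\tau$, its \emph{trigger}, is a $\Sigma$-sentence over $A$ which is not in $\Gamma$;
\item $P$ is a countable set of \emph{pending} constants, disjoint from $A$ and from the pending constants of the other promises in $K$;
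\item $\Delta$ is a set of $\Sigma$-sentences over $A\cup P$, and $\tau\to\exists\vec y\,\delta(\vec y)\in\Gamma$ for each finite conjunction $\delta(\vec p)$ of members of $\Delta$, where $\vec p$ lists its constants from $P$.
\end{itemize}
Let $s\preceq t$ if $A_s\subseteq A_t$, $\Gamma_s\subseteq\Gamma_t$, and each promise $(\tau,P,\Delta)\in K_s$ is either
\begin{itemize}
\item \emph{kept}: $\tau\in\Gamma_t$, $P\subseteq A_t$ and $\Delta\subseteq\Gamma_t$; or
\item \emph{renewed}: some $(\tau',P',\Delta')\in K_t$ has $\tau\leftrightarrow\tau'\in\Gamma_t$, $P\subseteq P'$ and $\Delta\subseteq\Delta'$.
\end{itemize}
This is a preorder. The domain at $s$ consists of the closed terms over $A_s$ and the pending constants. The relation $E$ holds of the terms over $A_s$, and an atomic $\Sigma$-sentence holds if it is in $\Gamma_s$.

Suppose that $\Gamma'\supseteq\Gamma_s$ is countable and does not prove $\theta$, and that no constant pending at $s$ occurs in $\Gamma'$ or $\theta$. Then there is a node $t\succeq s$ such that $\Gamma_t$ includes $\Gamma'$ and is $\theta$-maximal. To find it, take a $\theta$-maximal extension using fresh constants. If this contains the trigger of an outstanding promise $(\tau,P,\Delta)$, add $P$ and $\Delta$ and delete the promise. We still cannot prove $\theta$, because the constants in $P$ were unused and we already had all the sentences $\exists\vec y\,\delta(\vec y)$. Take a $\theta$-maximal extension again, and repeat. Since $K_s$ is finite, this process ends with a node as required.

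By the usual induction it follows that, for a $\Sigma$-sentence $\phi$ over $A_s$, we have $s\Vdash\phi^E$ if and only if $\phi\in\Gamma_s$. So $S$ satisfies (i) of Definition \ref{def-cover}, and (ii) is clear.

For (iii), suppose that $s=(A,\Gamma,K)$ forces $E\vec u$ and the three premises of $J$ for some values of the free variables, but does not force $\rho$. Then $\rho=\rho_0^E$ for the $\Sigma$-sentence $\rho_0=\forall x\,\chi_0$ over $A$. Passing to a higher node, we may assume that $\Gamma$ is $\rho_0$-maximal. Let
\[\Gamma^+=\{\delta\mid\rho_0\to\delta\in\Gamma\}.\]
This set is consistent, since otherwise $s\Vdash\neg\rho$ and the third premise would give $s\Vdash\rho$. The first premise implies the relativisation of $\forall x((\chi_0\to\rho_0)\to\rho_0)$, so this sentence is in $\Gamma$. As $T$ contains $\WC$, Lemma \ref{lem-max} shows that $\Gamma^+$ contains a disjunct of each of its disjunctions.

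Let $K_0$ be the set of promises in $K$ whose trigger is in $\Gamma^+$. By maximality, these triggers are equivalent to $\rho_0$ in $\Gamma$. The union of $\Gamma^+$ and the sets $\Delta$ from $K_0$ is conservative over $\Gamma^+$, because the sets of pending constants are disjoint and all the sentences $\exists\vec y\,\delta(\vec y)$ are in $\Gamma^+$. Let $P^*$ consist of the pending constants from $K_0$ and a countably infinite set of fresh ones. Apply the saturation lemma to this union, with $\Xi$ the set of sentences over $A$ outside $\Gamma^+$. We get an $(A\cup P^*)$-saturated extension $\Delta^*$ whose sentences over $A$ are exactly those in $\Gamma^+$. Therefore
\[t=\bigl(A,\Gamma,(K\setminus K_0)\cup\{(\rho_0,P^*,\Delta^*)\}\bigr)\quad\text{and}\quad t^+=(A\cup P^*,\Delta^*,K\setminus K_0)\]
are nodes with the same domain, and $s\preceq t\preceq t^+$.

A node above $t$ which forces $\rho$ cannot renew the new promise, so it keeps it and lies above $t^+$. Thus $t^+$ is a least node above $t$ forcing $\rho$. By the second premise $t^+$ forces some $\phi_i$, respectively some $\psi(b)$. Hence $t$ forces $\rho\to\phi_i$, respectively $\rho\to\psi(b)$. The third premise now gives $t\Vdash\rho$, contradicting $\rho_0\notin\Gamma$.
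\end{proof}

\section{The theories of intervals}\label{sec-main}

We can now answer Kuyper's question, first for languages without equality.

\begin{thm}\label{thm-main}
A theory in a countable language without equality is the theory of a structure in some interval if and only if it contains $\WC$.
\end{thm}
\begin{proof}
Necessity is Theorem \ref{thm-sound}. For sufficiency apply Proposition \ref{prop-cover}, Proposition \ref{prop-build} and Theorem \ref{thm-rep}, in this order.
\end{proof}

For a theory $T$ in a relational language $\Sigma$ with equality, let $T^*$ be the deductive closure of $\{\phi^E\mid\phi\in T\}$ together with $\DE$ and the schemata $\WC$ and $\WCE$ for $\Sigma\cup\{E\}$.

\begin{thm}\label{thm-eq}
A theory $T$ in a countable relational language with equality is the theory of a structure in some interval if and only if $\phi^E\in T^*$ implies $\phi\in T$ for all sentences $\phi$ of that language. In particular, every theory containing $\DE$, $\WC$ and $\WCE$ is representable.
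\end{thm}
\begin{proof}
Let $T=\Th(\gM)$ and take $\gM'$ as in Lemma \ref{lem-rel}. Then $\Th(\gM')$ is a theory. It contains $\DE$ by the interpretation of equality, and both schemata by Theorem \ref{thm-sound}. So $T^*\subseteq\Th(\gM')$, and the condition follows. Conversely, if the condition holds then $T^*$ is a cover of $T$, so Proposition \ref{prop-build} and Theorem \ref{thm-rep} apply. For the last statement, replace $E$ by $\top$ in a derivation of $\phi^E$.
\end{proof}

The proofs also show that, for these two kinds of languages, the representable theories are exactly the theories of continuous Kripke models.

Both $\WC$ and $\WCE$ follow from Casari's schema. So Theorem \ref{thm-eq} includes \cite[Theorem 7.6]{kuyper}, and Theorem \ref{thm-main} removes the decidability hypothesis from \cite[Theorem 7.4]{kuyper} when there is no equality. Many models with infinite chains are covered as well. For example, $\WC$ follows from the schema $(\phi\to\psi)\vee(\psi\to\phi)$, so the equality-free theory of every linearly ordered Kripke model is representable.

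Next we obtain a first-order version of Skvortsova's theorem. The step which lowers the bottom of the interval follows \cite[Lemma 4]{skvortsova}.

\begin{cor}\label{cor-skv}
For every countable language without equality there is an interval with $\B_{-1}=\omega^\omega$ whose theory is exactly $\IQC+\WC$. For every countable relational language with equality there is such an interval whose theory is exactly $\{\phi\mid\phi^E\in\IQC^*\}$. In both cases this is the least representable theory, and it is computably enumerable if the language is computable.
\end{cor}
\begin{proof}
Let $\Lambda$ be the theory in question. It is the least representable theory by Theorems \ref{thm-main} and \ref{thm-eq}; in the second case note that $\Lambda^*=\IQC^*$. By Proposition \ref{prop-build} and Theorem \ref{thm-rep} we have $\Lambda=\Th(\gM)$ for a structure in an interval with $\B_1=\B_{-1}$.

Keep $\A$, and put $\B'_{-1}=\omega^\omega$ and $\B'_i=\B_{-1}\to\B_i$ for $i\geq0$. Since $\B'_i\leq\B_i$ uniformly, this is an interval. Composition of codes gives $\B'_{f(\vec a)}\leq\B'_{\vec a}$, so the functions and relations of $\gM$ form a structure $\gM'$ in it. We have $\B_{-1}\oplus\B'_i\equiv\B_i$ uniformly, and by induction $\sem{\phi}_{\vec a}\equiv\B_{-1}\oplus\sem{\phi}'_{\vec a}$ uniformly in $\vec a$. Hence $\Th(\gM')\subseteq\Lambda$. On the other hand $\B'_1\equiv\B'_{-1}$, so for every structure in the new interval the set of true sentences is a theory, and it therefore includes $\Lambda$.
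\end{proof}

This leaves the languages with both equality and function symbols, for which Theorem \ref{thm-sound} gives a necessary condition and Theorem \ref{thm-rep} a sufficient one. Here there is in general no effective axiomatisation. By \cite[Theorem 6.5]{kuyper} there is a true sentence $\tau$ of arithmetic such that $\tau\to\pi$ holds in all intervals for every true $\Pi^0_1$-sentence $\pi$. If $\pi$ is false, then $\tau\to\pi$ fails in the standard model, whose theory is representable by Example \ref{ex-noeth} and Theorem \ref{thm-rep}. So the sentences which hold in all intervals are not computably enumerable. Table \ref{table} gives an overview.

\begin{question}
In a language with equality and function symbols, is every representable theory the theory of a continuous Kripke model?
\end{question}

\begin{table}[ht]
\begin{tabular}{cccc}
\toprule
Theorem & Language & Condition on $T$ & Status\\
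\midrule
\ref{thm-main} & No equality & Contains $\WC$ & Equivalent\\
\ref{thm-eq} & Relational, equality & $\phi^E\in T^*$ implies $\phi\in T$ & Equivalent\\
\ref{thm-sound} & Arbitrary & Contains $\WC$ & Necessary\\
\ref{thm-rep} & Arbitrary & Theory of a continuous model & Sufficient\\
\bottomrule
\end{tabular}
\medskip
\caption{Conditions for a theory $T$ to be representable.}
\label{table}
\end{table}

\end{document}
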